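\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exple}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Pol}{\mathit{Pol}}
\newcommand{\POL}{\mathit{POL}}
\newcommand{\Sys}{\mathit{Sys}}
\newcommand{\Func}{\mathit{Func}}
\newcommand{\Lan}{\operatorname{Lan}}
\newcommand{\cj}[2]{{}^{#1}#2}

\begin{document}

\title[Polynomial functors with non-abelian values]{Polynomial functors on pointed categories with non-abelian values}
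\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the polynomial functors of any degree from any pointed algebraic theory to any semi-abelian category, in particular to the category of all groups. The classifying data are the cross-effects on the generator, together with folding maps, brackets, and one family of Hopf invariants for each operation in a presentation of the theory. For groups all relations are explicit, and they are finite in number when the theory is finitely presented.

A polynomial tensor product extends the classification to source categories with a small regular projective generator. We also prove that a functor of degree at most $n$ amounts to a functor on the objects of rank at most $n+1$ whose top cross-effect vanishes.

This generalizes the theorems of Hartl and Vespa (degree two) and of Xantcha (all degrees), both of which require abelian values. As an application we obtain analogues in every degree of the square groups of Baues and Pirashvili.
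\vspace{.3cm}

\textit{Mathematics Subject Classification:} 18A25; 18C10; 18E13
\vspace{.3cm}

\textit{Keywords}: polynomial functors; algebraic theory; semi-abelian category; square groups
\end{abstract}

\maketitle

Cross-effects, which go back to Eilenberg and Mac Lane \cite{EML}, measure how far a functor is from turning sums into products. Suppose that the source is a pointed algebraic theory $\T$, so that its objects are the finite sums of copies of one object $E$. A functor $F$ of degree $\le n$ is then controlled by the $n$ objects $M_k=cr_kF(E,\dots,E)$, and one asks which structure on them allows $F$ to be rebuilt.

For quadratic functors with values in abelian groups, Hartl and Vespa answered this for every $\T$ \cite[Theorem 7.1]{HV}. They also extended the answer to categories with a small regular projective generator. Their introduction leaves two problems open: higher degrees, and values in the category $Gr$ of all groups.

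The first problem has been solved for abelian targets. After the cases of free abelian groups \cite{BDFP}, and of free groups and algebras over set-operads \cite{HPV}, Xantcha \cite{X} treated all theories by means of his labyrinth category. His method rests on the direct sum decomposition of $F(E\vee\dots\vee E)$ and on alternating sums of morphisms, and neither is available in $Gr$. The non-abelian classifications known to us concern particular theories. Baues and Pirashvili \cite{BP} describe quadratic functors from free groups to $Gr$ by square groups. Pirashvili \cite{P} describes functors from finite pointed sets to $Gr$, and Lack and Street \cite{LS} prove a monadicity theorem which covers functors from finite pointed sets to a semi-abelian category.

Here we solve the two problems together, for every theory and every semi-abelian target $\D$ (Theorem \ref{main}). Let us describe the answer for $\D=Gr$. Choose a presentation of $\T$ by operations and equations. Functors $\T\to Gr$ of degree $\le n$ are equivalent to families of groups $M_1,\dots,M_n$, with actions of the symmetric groups and with maps
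$$M_{k+1}\xrightarrow{\;P\;}M_k,\qquad M_k\times M_l\xrightarrow{\{-,-\}}M_{k+l},\qquad M_{k+1}\xrightarrow{H_{\omega,K}}M_{k+|K|},$$
where $M_k=1$ for $k>n$. Here $\omega$ is a generating operation and $K$ is a non-empty set of its variables. The brackets satisfy three commutator identities. The Hopf invariants $H_{\omega,K}$ satisfy three rules whose form does not depend on $\T$, and one more rule for each defining equation. We call such data \emph{$\T$-systems}.

As in \cite{HV}, the inverse equivalence is a tensor product $-\otimes M$, defined on any pointed category $\C$ with finite sums which contains $\T$. When $E$ is a small regular projective generator of $\C$, it yields all polynomial functors on $\C$ that preserve filtered colimits and suitable coequalizers. The computation of its cross-effect in \cite[Section 6.5]{HV} assumes that $\C$ is Mal'cev and Barr exact. We show that the first assumption can be removed and that the second cannot (Theorem \ref{topcr}, Example \ref{nonexact}).

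In the quadratic theory no sum larger than $E\vee E\vee E$ is needed. We prove the corresponding fact in general: functors of degree $\le n$ depend only on the operations and identities of $\T$ in at most $n+1$ variables (Theorem \ref{trunc}).

The last section contains two applications. We write out the quadratic functors from an arbitrary theory to $Gr$, and we describe the polynomial endofunctors of $Gr$ of any degree by five relations on a single family of Hopf invariants.

Two comments delimit these results. For a general semi-abelian target, the brackets form an algebra over an explicit monad, as internal actions do. We reduce them to a finite list of identities for groups, and in the abelian case they disappear. Also, the choice of semi-abelian targets is forced among varieties if one wants to treat all reduced functors, since otherwise cross-effects do not even detect isomorphisms (Proposition \ref{necessary}).

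\tableofcontents

\section{Polynomial functors with values in a semi-abelian category}

Throughout, $\C$ is a pointed category with finite sums $\vee$, and $\D$ is a semi-abelian category \cite{JMT}. Examples of such $\D$ are abelian categories and the categories of groups, non-unital rings, Lie algebras and crossed modules. A family of subobjects \emph{generates} an object if the induced morphism from their sum is a regular epimorphism. We use three standard properties of $\D$, for which see \cite{BB}.
\begin{itemize}
\item[(S1)] An object with an idempotent endomorphism is generated by its kernel and its image. A morphism compatible with such idempotents is invertible if it is invertible on kernels and on images.
\item[(S2)] A regular epimorphism compatible with idempotents induces regular epimorphisms on kernels and on images.
\item[(S3)] A fork $X_1\rightrightarrows X_0\to X$ whose parallel pair is reflexive is a coequalizer if and only if $X_0\to X$ and $X_1\to X_0\times_XX_0$ are regular epimorphisms.
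\end{itemize}

\subsection{Objects with commuting idempotents}
For a finite set $I$, an \emph{$I$-object} is an object $G$ of $\D$ with commuting idempotents $\kappa_i$, $i\in I$. We put $\kappa_J=\prod_{j\in J}\kappa_j$. The \emph{parts} of $G$ are the subobjects
$$G_S=\bigcap_{i\in S}\Ker\kappa_i\ \cap\ \bigcap_{i\notin S}\im\kappa_i,\qquad S\subset I.$$

\begin{lm}\label{parts}
An $I$-object is generated by its parts. The functor $G\mapsto(G_S)_{S\subset I}$ reflects isomorphisms, and it preserves finite limits, regular epimorphisms and reflexive coequalizers.
\end{lm}

\begin{proof}
For $i\in I$, both $\Ker\kappa_i$ and $\im\kappa_i$ are $(I\setminus i)$-objects, and their parts together are those of $G$. Induction on $|I|$, using (S1) and (S2), gives the assertions on generation, isomorphisms and regular epimorphisms. Finite limits are clearly preserved. Reflexive coequalizers are then preserved by (S3).
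\end{proof}

\subsection{Cross-effects and polynomial functors}
Let $\Func_*(\C,\D)$ be the category of \emph{reduced} functors, those with $F(0)=0$. For such $F$, the object $F(\bigvee_{i\in I}X_i)$ is an $I$-object, where $\kappa_i$ is induced by the endomorphism that is zero on $X_i$ and the identity on the other summands. Its part indexed by $I$ is the \emph{cross-effect} $cr_{|I|}F((X_i)_{i\in I})$; compare \cite{HV,HL,GHV}. The other parts are the cross-effects of the subfamilies.

We say that $F$ has \emph{degree $\le n$} if $cr_{n+1}F=0$. These functors form the category $\Pol_n(\C,\D)$. We allow $n=\infty$, which imposes no condition. As in \cite{HV}, let $T_nF(X)$ be the cokernel of the morphism $cr_{n+1}F(X,\dots,X)\to F(X)$ induced by the folding map, and let $T_\infty F=F$.

\begin{lm}\label{Tn}
The functor $T_n$ is left adjoint to the inclusion of $\Pol_n(\C,\D)$ in $\Func_*(\C,\D)$.
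\end{lm}

\begin{proof}
Let $X=X_0\vee\dots\vee X_n$. The inclusion $cr_{n+1}F(X_0,\dots,X_n)\to F(X)$ factors through $cr_{n+1}F(X,\dots,X)\to F(X)$. Hence the morphism from $cr_{n+1}F$ to $cr_{n+1}T_nF$ is zero. It is a regular epimorphism by Lemma \ref{parts}, so $T_nF$ has degree $\le n$. The universal property is clear.
\end{proof}

Fix an object $E$ of $\C$ and write $E^I=\bigvee_{i\in I}E$. The full subcategory $\T$ on the $E^I$ with $I$ finite is a \emph{pointed theory}. We regard morphisms $E\to E^I$ as terms in the variables $I$.

Let $\Gamma$ be the category of finite sets and partially defined maps, which is equivalent to that of finite pointed sets. Let $\Omega$ be the category of non-empty finite sets and surjections. The functor $\Gamma\to\T$, $I\mapsto E^I$, turns a reduced functor $F$ on $\T$ into a reduced functor $G$ on $\Gamma$. We write
$$M(I)=cr_{|I|}F(E,\dots,E)\subset G(I).$$
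The parts of $G(I)$ are the $M(S)$ for $S\subset I$. A partial map $f$ annihilates $M(S)$ if it is undefined somewhere on $S$, and otherwise sends $M(S)$ to $M(f(S))$. In particular $M$ is a functor on $\Omega$.

\begin{lm}\label{degree}
A reduced functor on $\T$ has degree $\le n$ if and only if $M(I)=0$ for all $|I|>n$.
\end{lm}

\begin{proof}
Let $I=I_0\sqcup\dots\sqcup I_n$. The subobject $cr_{n+1}F(E^{I_0},\dots,E^{I_n})$ of $G(I)$ is an $I$-object. Its parts are the $M(S)$ for the sets $S$ that meet every $I_a$, and zero for the other $S$. Apply Lemma \ref{parts}.
\end{proof}

\section{Reduction to objects of rank at most $n+1$}

Let $n$ be finite, and let $\T_{\le n+1}$ be the full subcategory of $\T$ on the $E^I$ with $|I|\le n+1$. The vanishing of $M$ on sets with $n+1$ elements does not force its vanishing on larger sets; think of $\Lambda^{n+2}$ on free abelian groups. However, the higher cross-effects then become invisible in low rank.

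\begin{lm}\label{gap}
Let $F:\T\to\D$ be reduced, with $M(I)=0$ for $|I|=n+1$. If $|A|>n$ and $|W|\le n+1$, then $F(g)$ annihilates $M(A)$ for every $g:E^A\to E^W$.
\end{lm}

\begin{proof}
We prove the following by induction on $|A|$; the lemma is the case $K=\emptyset$.
\begin{quote}
Let $u:E^{A\sqcup W}\to E^W$ be the identity on $E^W$, and let $K\subset W$ satisfy $|A|+|K|\ge n+1$. Then $F(u)$ annihilates $M(A\sqcup K)$.
\end{quote}
If $|A|+|K|=n+1$, then $M(A\sqcup K)=0$. Otherwise $A$ is non-empty, because $|K|\le n+1$. Choose $a\in A$ and put $A'=A\setminus a$. Write $u=u'h$, where $u'$ is the restriction of $u$ to $E^{A'\sqcup W}$, and where $h:E^{A\sqcup W}\to E^{A'\sqcup W}$ agrees with $u$ on the summand $a$ and is the identity on the others.

For $i\neq a$ we have $\kappa_ih=\kappa_ih\kappa_i$, as one sees on each summand. Therefore $F(h)$ maps $M(A\sqcup K)$ into $\bigcap_{i\in A'\sqcup K}\Ker\kappa_i$. By Lemma \ref{parts} this subobject is generated by the $M(A'\sqcup K')$ with $K\subset K'\subset W$. Since $|A'|+|K'|\ge n+1$, all of them are annihilated by $F(u')$, by induction.
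\end{proof}

\begin{thm}\label{trunc}
Let $\D$ be cocomplete. Restriction is an equivalence from $\Pol_n(\T,\D)$ to the category of reduced functors $\T_{\le n+1}\to\D$ whose $(n+1)$-st cross-effect vanishes at $(E,\dots,E)$.
\end{thm}

\begin{proof}
Let $F_0$ be such a functor on $\T_{\le n+1}$, and let $F$ be its left Kan extension to $\T$. It restricts to $F_0$, since the subcategory is full. Let $QF(X)$ be the joint cokernel of the morphisms $F(g):M(A)\to F(X)$, for all $|A|>n$ and $g:E^A\to X$.

By Lemmas \ref{parts} and \ref{degree}, $QF$ has degree $\le n$, and every morphism from $F$ to a functor of degree $\le n$ factors uniquely through it. So $F_0\mapsto QF$ is left adjoint to restriction. The unit is invertible by Lemma \ref{gap}. Restriction reflects isomorphisms by Lemmas \ref{parts} and \ref{degree}, so the counit is invertible as well.
\end{proof}

Thus, in degree $\le n$, one may replace $\T$ by the theory presented by its operations and identities in at most $n+1$ variables.

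\begin{rem}
Restriction to rank $\le n$ is not essentially surjective in general. Let $F$ be a functor of degree $\le n$ from free abelian groups to $Ab$. The $(n+1)$-st finite difference at $0$ of $m\mapsto F(m\cdot 1_{\Z})$ factors through $cr_{n+1}F$, so it vanishes. For $X\mapsto X^{\otimes(n+1)}$ this difference is $(n+1)!$. Hence the restriction of that functor to rank $\le n$ has no extension of degree $\le n$.
\end{rem}

\section{Bracket systems}

This section treats the theory $\Gamma$, which has no operations. Proposition \ref{monadic} is a case of a theorem of Lack and Street \cite{LS}, modelled on a result of Bourn \cite{Bo}. The description of $\Gamma$-groups by commutator pairings is due to Pirashvili \cite{P}. We give proofs because we need the presentations and normal forms that they provide.

\subsection{Semi-abelian targets}
For a functor $M:\Omega\to\D$ put
$$LM(I)=\coprod_{\emptyset\ne S\subset I}M(S).$$
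A partial map $f$ acts on the summand $M(S)$ by $M(S)\to M(f(S))$ if it is defined on all of $S$, and by zero otherwise. This makes $LM$ a reduced functor on $\Gamma$.

A morphism $LM\to G$ is determined by its restrictions $M(I)\to G(I)$. These must be annihilated by all $\kappa_i$ and be natural for surjections, and there is no other condition. So $L$ is left adjoint to the cross-effect functor $cr:\Func_*(\Gamma,\D)\to\Func(\Omega,\D)$. Let $B=cr\circ L$ be the resulting monad.

If $\D$ is a variety, $BM(I)$ consists of the words in elements of the $M(S)$ with the following property: for each $i\in I$, the word vanishes when all letters whose set $S$ contains $i$ are replaced by $0$.

\begin{defi}
A \emph{bracket system} in $\D$ is a $B$-algebra $b:BM\to M$. For a finite set $I$, we denote by $I\odot M$ the coequalizer of $Lb$ and the counit, $LBM(I)\rightrightarrows LM(I)$.
\end{defi}

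\begin{prop}\label{monadic}
The functors $cr$ and $M\mapsto-\odot M$ are inverse equivalences between $\Func_*(\Gamma,\D)$ and the category of bracket systems.
\end{prop}

\begin{proof}
By Lemma \ref{parts}, $cr$ reflects isomorphisms and preserves reflexive coequalizers. Beck's monadicity theorem applies.
\end{proof}

If $\D$ is abelian, then $B$ is the identity and $I\odot M=\bigoplus_SM(S)$.

\subsection{The case of groups}
We write $[x,y]=xyx^{-1}y^{-1}$ and $\cj xy=xyx^{-1}$.

\begin{defi}
A \emph{commutator system} is a functor $M:\Omega\to Gr$ with maps
$$\{-,-\}:M(S)\times M(V)\to M(S\cup V)$$
for all non-empty finite sets $S,V$, natural for surjections defined on $S\cup V$. For $x\in M(S)$ and $y\in M(V)$ with $S\subset V$, put $\cj xy=\{x,y\}y$. We require:
\begin{itemize}
\item[(G1)] $\{x,y\}=\{y,x\}^{-1}$ and $\{1,y\}=1$; also $\{x,y\}=[x,y]$ when $S=V$.
\item[(G2)] $\{x,yy'\}=\{x,y\}\cdot\cj y{\{x,y'\}}$.
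\item[(G3)] For $x\in M(R)$, $y\in M(S)$, $z\in M(V)$, with $a=\{x,y\}$, $b=\{x,z\}$, $c=\{y,z\}$,
$$\{x,c\}=\cj a{\big(\{y,b\}\{b,c\}\big)}\cdot\{a,c\}\cdot\cj c{\big(\{a,b\}\cdot\cj b{\{a,z\}}\big)}\quad\text{in }M(R\cup S\cup V).$$
\end{itemize}
\end{defi}

By naturality, the brackets are determined by those with $S$ and $V$ disjoint.

\begin{prop}\label{groups}
Bracket systems in $Gr$ are equivalent to commutator systems. The group $I\odot M$ is the quotient of the free product of the $M(S)$, $\emptyset\neq S\subset I$, by the relations $[x,y]=\{x,y\}$.

Fix a total order on these subsets in which every set precedes its proper subsets. Then every element of $I\odot M$ is uniquely an ordered product $\prod_Sx_S$ with $x_S\in M(S)$.
\end{prop}

\begin{proof}
Let $G:\Gamma\to Gr$ be reduced. Then $[M(S),M(V)]\subset M(S\cup V)$, and commutators satisfy (G1) and (G2). In any group, if $c=[y,z]$ and $a,b$ are arbitrary, expansion by (G2) gives
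\begin{equation}\label{expand}
[ay,bz]=\cj a{\big([y,b][b,c]\big)}\cdot[a,c]\cdot\cj c{\big([a,b]\cdot\cj b{[a,z]}\big)}\cdot c.
\end{equation}
For $a=[x,y]$ and $b=[x,z]$ the left side is $\cj xc=[x,c]c$. This proves (G3).

Conversely, let $M$ be a commutator system. An initial segment $\UU$ of the order is closed under passing to supersets. Let $\Pi_\UU$ be the free product of the $M(S)$, $S\in\UU$, modulo the relations $[x,y]=\{x,y\}$. We prove the normal form in $\Pi_\UU$ by induction. Let $R$ be the last member of $\UU$, and put $\UU'=\UU\setminus\{R\}$.

For $x\in M(R)$ and $y\in M(S)$ with $S\in\UU'$, define $\varphi_x(y)=\{x,y\}y\in\Pi_{\UU'}$. By (G2), $\varphi_x$ is a homomorphism on each $M(S)$. By (G3) and \eqref{expand}, applied in $\Pi_{\UU'}$, we have $[\varphi_xy,\varphi_xz]=\varphi_x\{y,z\}$. So $\varphi_x$ is an endomorphism of $\Pi_{\UU'}$.

By induction $M(R\cup S)$ embeds in $\Pi_{\UU'}$, so $u\mapsto\cj xu$ is an endomorphism of $M(R\cup S)$. Inverting (G2) therefore gives $\{xx',y\}=\cj x{\{x',y\}}\cdot\{x,y\}$, which says that $\varphi_{xx'}=\varphi_x\varphi_{x'}$. Also $\varphi_1=1$ by (G1). Comparing presentations, we get $\Pi_\UU=\Pi_{\UU'}\rtimes M(R)$, which completes the induction.

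Write $\Pi(I)$ for the group obtained from all non-empty subsets of $I$. By naturality of the brackets, $\Pi$ is a quotient functor of $LM$. The idempotent $\kappa_i$ deletes from a normal form the factors with $i\in S$. So the cross-effects of $\Pi$ are the groups $M(S)$, with the given brackets. Finally, if $M$ comes from $G$, then the evident morphism $\Pi\to G$ is invertible by Lemma \ref{parts}. Thus commutator systems are equivalent to $\Func_*(\Gamma,Gr)$, and Proposition \ref{monadic} finishes the proof.
\end{proof}

The proof is constructive: products of normal forms are computed by fixed formulas in the group laws and the brackets. An equation in $I\odot M$ is thus a finite list of equations in the groups $M(S)$.

\section{$\T$-systems}

Fix a presentation of $\T$ as a pointed theory. It consists of a set $\Sigma$ of operations $\omega:E\to E^{J_\omega}$ and a set $\mathcal R$ of equations between terms built from variables, $0$ and $\Sigma$. The equations $\omega(0,\dots,0)=0$ are understood. Every pointed theory has a presentation, since one may take all operations and all valid equations.

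A morphism of $\T$ is a sum of terms followed by a folding map. Hence
\begin{equation}\label{generation}
\T\text{ is generated, as a category, by }\Gamma\text{ and the morphisms }1_{E^A}\vee\omega .
\end{equation}

\subsection{Definition}
Let $M$ be a bracket system and put $G=-\odot M$. A \emph{Hopf invariant} for $\omega\in\Sigma$, with $J=J_\omega$, is a family of morphisms
$$H_\omega:M(A\sqcup *)\longrightarrow G(A\sqcup J).$$
It is indexed by the finite, possibly empty, sets $A$ and is natural for surjections in $A$. We require $\kappa_JH_\omega=0$, and $\kappa_aH_\omega=0$ for all $a\in A$.

For $\D=Gr$, the last conditions say that
$$H_\omega(x)=\prod_{\emptyset\ne K\subset J}H_{\omega,K}(x),\qquad H_{\omega,K}:M(A\sqcup *)\to M(A\sqcup K).$$
Here the subsets $K$ are ordered as in Proposition \ref{groups}, and the components $H_{\omega,K}$ are maps of sets.

Define $\omega_*:LM(A\sqcup*)\to G(A\sqcup J)$ on the summand $M(S)$ to be $H_\omega$ if $*\in S$, and the inclusion if $*\notin S$. The first relation is:
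\begin{itemize}
\item[(H1)] $\omega_*$ factors through $G(A\sqcup*)$.
\end{itemize}
For groups, Proposition \ref{groups} turns the requirement that $H_\omega$ be a morphism satisfying (H1) into the identities
$$H_\omega(xy)=H_\omega(x)H_\omega(y),\qquad\omega_*\{x,y\}=[\omega_*x,\omega_*y].$$
For abelian $\D$, relation (H1) is automatic.

The resulting morphisms $\omega_*:G(A\sqcup*)\to G(A\sqcup J)$ are natural in $A\in\Gamma$. To see this, restrict to a part $M(S\sqcup *)$ with $S\subset A$. If a partial map is defined on $S$, use naturality of $H_\omega$. If it is undefined at $a\in S$, both composites vanish, since $\kappa_aH_\omega=0$. On the other parts there is nothing to check.

We write $\omega^i$ for $\omega_*$ applied with the variable $i$ in the role of $*$. For a term $t$ in the variables $W$, define $t_*:G(A\sqcup*)\to G(A\sqcup W)$ recursively. If $t$ is a variable $w$, then $t_*$ is induced by $*\mapsto w$. If $t=0$, it is induced by the partial map undefined at $*$. If $t=\omega(t_1,\dots,t_r)$, then
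$$t_*=\nabla_*\,t_1^1\cdots t_r^r\,\omega_*,$$
where $t_j^j$ is $(t_j)_*$ applied at the variable $j$, with its own copy of $W$, and $\nabla$ folds the $r$ copies of $W$.

\begin{defi}\label{system}
A \emph{$\T$-system} in $\D$ is a bracket system $M$ with a Hopf invariant $H_\omega$ for each $\omega\in\Sigma$, satisfying (H1) and the following relations.
\begin{itemize}
\item[(H2)] $\omega^1\eta^2=\eta^2\omega^1$ on $M(A\sqcup\{1,2\})$, for all $\omega,\eta\in\Sigma$.
\item[(H3)] $H_\omega P=\nabla_*\,\omega^1\omega^2$ on $M(A\sqcup\{1,2\})$. Here $P$ is induced by $\{1,2\}\to *$, and $\nabla$ folds the two copies of $J_\omega$.
\item[(H4)] $s_*=t_*$ on $M(A\sqcup *)$, for each equation $s=t$ of $\mathcal R$.
\end{itemize}
A morphism of $\T$-systems is a morphism of bracket systems commuting with the $H_\omega$. A system has \emph{degree $\le n$} if $M(I)=0$ for $|I|>n$. These systems form the category $\Sys_n(\T,\D)$.
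\end{defi}

\begin{rem}
Take $\D=Ab$ and $n=2$, and let $\Sigma$ consist of all operations. Then the component $H_{\xi,\{1,2\}}(x)$, for $\xi:E\to E\vee E$, is the value of the map $\hat H$ of \cite{HV} on the class of $\xi\otimes x$. The relations $(QM1)$ and $(QM2)$ of that paper are instances of (H4) and (H3). In higher degree, (H3) is a non-abelian counterpart of the Mackey formulas of \cite{BDFP,HPV} and of Axiom III of \cite{X}.
\end{rem}

\subsection{$\T$-systems obtained from polynomial functors}
Let $F\in\Pol_n(\C,\D)$, and let $M$ be the bracket system of its restriction to $\Gamma$. By Proposition \ref{monadic} we identify $I\odot M$ with $F(E^I)$. Let $H_\omega$ be the restriction of $F(1\vee\omega)$ to $M(A\sqcup *)$.

This is a Hopf invariant, because $1\vee\omega$ commutes with the $\kappa_a$ and $\kappa_J(1\vee\omega)=(1\vee\omega)\kappa_*$. We have $\omega_*=F(1\vee\omega)$, so (H1) holds. The relations (H2)--(H4) are images under $F$ of equalities in $\T$. We obtain a functor
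$$\bS_n:\Pol_n(\C,\D)\to\Sys_n(\T,\D).$$

\section{Polynomial tensor product}

\subsection{The functor on $\T$ defined by a system}
We must show that the relations (H1)--(H4) suffice. The idea is to present a theory as a monoidal category whose generators respect folding maps. It is familiar from work of Fox \cite{Fox} and Burroni \cite{Bu}.

Let $G:\Gamma\to\D$ be a functor. An \emph{operator} $\varphi:I\rightsquigarrow J$ is a family of morphisms $\varphi_A:G(A\sqcup I)\to G(A\sqcup J)$ that is natural in $A\in\Gamma$. Operators can be composed. Every morphism of $\Gamma$ defines one, for instance the folding map $\nabla_I:I\sqcup I\to I$ and the inclusion $\epsilon_I:\emptyset\to I$. Absorbing a finite set $C$ into $A$ gives operators $C\sqcup\varphi$ and $\varphi\sqcup C$.

Two operators $\varphi:I\rightsquigarrow J$ and $\psi:I'\rightsquigarrow J'$ \emph{commute} if
$$(\varphi\sqcup J')(I\sqcup\psi)=(J\sqcup\psi)(\varphi\sqcup I').$$
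The common value is then written $\varphi\sqcup\psi$. An operator that commutes with itself is \emph{multiplicative} if $\varphi\nabla_I=\nabla_J(\varphi\sqcup\varphi)$ and $\varphi\epsilon_I=\epsilon_J$.

\begin{lm}\label{operators}
Let $\Phi$ be a set of multiplicative operators, any two of which commute. Let $\OO$ be the smallest category of operators that contains $\Phi$ and those coming from $\Gamma$, and is stable under $C\sqcup-$ and $-\sqcup C$. Then $\emptyset$ is initial in $\OO$, and $I\sqcup J$ is the sum of $I$ and $J$.
\end{lm}

\begin{proof}
By naturality, every operator commutes with those coming from $\Gamma$. The operators that commute with a given one are stable under composition and under adding a set $C$. Hence any two operators of $\OO$ commute. So $\sqcup$ is a symmetric monoidal structure on $\OO$, with the coherence isomorphisms of $\Gamma$.

The multiplicative operators are the monoid morphisms for the commutative monoids $(I,\nabla_I,\epsilon_I)$. They include those from $\Gamma$, and they are stable under composition and $\sqcup$. So all operators of $\OO$ are multiplicative. In particular every $\chi:\emptyset\rightsquigarrow K$ equals $\epsilon_K$.

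Given $\varphi:I\rightsquigarrow K$ and $\psi:J\rightsquigarrow K$, the operator $\nabla_K(\varphi\sqcup\psi)$ restricts to $\varphi$ and $\psi$ along the inclusions $\iota_I,\iota_J$. It is the only such operator, since every $\chi:I\sqcup J\rightsquigarrow K$ satisfies
$$\chi=\chi\nabla_{I\sqcup J}(\iota_I\sqcup\iota_J)=\nabla_K(\chi\iota_I\sqcup\chi\iota_J).\qedhere$$
\end{proof}

\begin{prop}\label{FM}
Let $M$ be a $\T$-system of degree $\le n$. Then $G=-\odot M$ extends uniquely to a functor $F_M:\T\to\D$ with $F_M(1\vee\omega)=\omega_*$ for all $\omega\in\Sigma$. This functor has degree $\le n$ and is natural in $M$.
\end{prop}

\begin{proof}
Each $\omega_*$ is an operator $*\rightsquigarrow J_\omega$. By construction it restricts to the inclusion on $G(A)$, and it satisfies $\kappa_{J_\omega}\omega_*=\omega_*\kappa_*$.

We check that the identities (H2) and (H3) hold on all of $G(A\sqcup\{1,2\})$, with $\omega_*$ in place of $H_\omega$. By Lemma \ref{parts} it suffices to consider a part $M(S)$.
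\begin{itemize}
\item If $1,2\in S$, they are the given relations for the set $S\setminus\{1,2\}$.
\item If $2\notin S$, then $M(S)\subset G(A\sqcup\{1\})$, and operators applied at the variable $2$ act as inclusions. Both sides of (H2) reduce to $\omega^1$, and both sides of (H3) reduce to $\omega_*$.
\item The case $1\notin S$ is symmetric.
\end{itemize}
Likewise (H4) holds on all of $G(A\sqcup *)$, because every $t_*$ is the inclusion on $G(A)$, by induction on $t$.

Thus the operators $\omega_*$ commute and are multiplicative. Let $\OO$ be the category of Lemma \ref{operators}. In the category with finite products $\OO^{op}$, the object $*$ carries the operations $\omega_*$ and the constant given by the partial map $*\to\emptyset$. A term $t$ is interpreted by $t_*$. The equations $\omega(0,\dots,0)=0$ and those of $\mathcal R$ hold, by what we have just shown. So $*$ is a model of the presentation. This gives a functor $\T\to\OO$ which preserves sums, extends $\Gamma\to\OO$ and sends $\omega$ to $\omega_*$.

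Let $F_M$ be its composite with the functor $\OO\to\D$, $\varphi\mapsto\varphi_\emptyset$. It has the required values. Uniqueness follows from \eqref{generation}, and the degree is given by Lemma \ref{degree}. A morphism of systems commutes with the $\omega_*$ on each part, so it is natural on $\T$, again by \eqref{generation}.
\end{proof}

\subsection{Definition of the tensor product}
For the rest of this section $\D$ is cocomplete. The left Kan extension of $F_M$ along $\T\subset\C$ is
$$\Lan F_M(X)=\int^{E^I\in\T}\C(E,X)^I\cdot(I\odot M),$$
where the dot denotes a copower.

\begin{defi}
For $M\in\Sys_n(\T,\D)$ and $X\in\C$, the \emph{polynomial tensor product} is $X\otimes M=T_n(\Lan F_M)(X)$.
\end{defi}

The functor $-\otimes M$ has degree $\le n$ by Lemma \ref{Tn}. Since $\T$ is full and closed under finite sums in $\C$, we have
\begin{equation}\label{restrict}
E^I\otimes M=F_M(E^I)=I\odot M.
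\end{equation}

\begin{prop}
For $\D=Gr$, the group $\Lan F_M(X)$ is generated by symbols $f\otimes x$, with $f\in\C(E,X)^S$ and $x\in M(S)$, subject to the following relations.
\begin{enumerate}
\item $f\otimes xy=(f\otimes x)(f\otimes y)$.
\item $[f|_S\otimes x,\,f|_V\otimes y]=f\otimes\{x,y\}$ for $f\in\C(E,X)^{S\cup V}$.
\item $f\otimes x=1$ if some $f_i$ is zero, and $f\sigma\otimes x=f\otimes\sigma_*x$ for every surjection $\sigma$.
\item $(f,\omega(g))\otimes x=\prod_K(f,g|_K)\otimes H_{\omega,K}(x)$ for $f\in\C(E,X)^A$, $g\in\C(E,X)^{J_\omega}$ and $x\in M(A\sqcup *)$.
\end{enumerate}
\end{prop}

\begin{proof}
Relations (1) and (2) present the groups $I\odot M$. By \eqref{generation}, it is enough to impose the coend relations for inclusions, the $\kappa_i$, surjections and the $1\vee\omega$, and only on elements of the parts. Inclusions show that the class of $(f,x)$ with $x\in M(S)$ depends only on $f|_S$. The remaining morphisms give (3) and (4).
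\end{proof}

\subsection{Preservation of colimits}
We now consider the following situation.
\begin{itemize}
\item[$(\star)$] $\C$ has sums and $E$ is a small regular projective generator. The category $\D$ is cocomplete, and its filtered colimits commute with finite limits.
\end{itemize}
As in \cite[Section 6.5]{HV}, the condition on $E$ means that $\C(E,-)$ preserves filtered colimits, that it sends regular epimorphisms to surjections, and that every object is a regular quotient of a sum of copies of $E$. Every semi-abelian variety $\D$ satisfies the second condition.

A coequalizer $X_1\rightrightarrows X_0\to X$ is \emph{$E$-saturated} if every pair of morphisms $E\to X_0$ that agree in $X$ comes from a morphism $E\to X_1$. Every $X$ is such a coequalizer with $X_0$ and $X_1$ sums of copies of $E$, and the parallel pair is then reflexive \cite[Section 6.5]{HV}. Let $\POL_n(\C,\D)$ be the category of functors in $\Pol_n(\C,\D)$ that preserve filtered colimits and $E$-saturated coequalizers.

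\begin{prop}\label{good}
Assume $(\star)$, and let $M\in\Sys_n(\T,\D)$. Then $\Lan F_M$ lies in $\POL_n(\C,\D)$. In particular $-\otimes M=\Lan F_M$.
\end{prop}

\begin{proof}
Let $\mathcal V$ be the variety of models of $\T$, and let $N=\C(E,-):\C\to\mathcal V$. Then $\Lan F_M=\hat FN$, where $\hat F(Y)=\int^{E^I}Y^I\cdot(I\odot M)$. The functors $Y\mapsto Y^I$ from $\mathcal V$ to sets preserve filtered colimits and reflexive coequalizers, and therefore so does $\hat F$. In particular $\hat F$ sends surjections to regular epimorphisms. Since $E$ is small, $\hat FN$ preserves filtered colimits.

Let $X_1\rightrightarrows X_0\to X$ be $E$-saturated. Then $NX_0\to NX$ is surjective, and $NX_1$ maps onto its kernel pair $R$. Hence $\hat FR\rightrightarrows\hat FNX_0\to\hat FNX$ is a coequalizer and $\hat FNX_1\to\hat FR$ is an epimorphism. So $\hat FN$ preserves the given coequalizer.

It remains to bound the degree when $n$ is finite. Let $Y_0,\dots,Y_n$ be sums of copies of $E$. By the assumption on $\D$, the object $cr_{n+1}(\hat FN)(Y_0,\dots,Y_n)$ is a filtered colimit of values of $cr_{n+1}F_M$, so it is zero. For arbitrary objects $X_a$, choose regular epimorphisms $Y_a\to X_a$ from such sums. Their sum is a regular epimorphism, and so is its image under $\hat FN$. By Lemma \ref{parts}, $cr_{n+1}(\hat FN)(X_0,\dots,X_n)$ is a quotient of zero.
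\end{proof}

\subsection{Cross-effects of the tensor product}
Let $U(X)=\Z[\C(E,X)]/\Z[0]$ and $\Lambda=U(E)$, as in \cite{HV}. Under $(\star)$, the category $\C$ is Barr exact exactly when $N:\C\to\mathcal V$ is an equivalence. This is Lawvere's characterization of varieties \cite{L}.

\begin{thm}\label{topcr}
Assume $(\star)$ with $\C$ Barr exact, and let $M\in\Sys_n(\T,\D)$. Then $-\otimes M$ and all its cross-effects preserve filtered colimits and reflexive coequalizers in each variable. If $n$ is finite and $\D$ is $Gr$ or $Ab$, then for all objects $X_1,\dots,X_n$ of $\C$,
$$cr_n(-\otimes M)(X_1,\dots,X_n)\cong\big(T_1U(X_1)\otimes\dots\otimes T_1U(X_n)\big)\otimes_{\Lambda^{\otimes n}}M(\{1,\dots,n\}).$$
\end{thm}

\begin{proof}
Here $-\otimes M$ identifies with $\hat F$, which preserves both kinds of colimits. So do the functors $X\vee-$, and so does the passage to parts, by Lemma \ref{parts} and $(\star)$. This proves the first assertion.

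The functor $cr_n(-\otimes M)$ is linear in each variable. It therefore has abelian values \cite[Lemma 1.6]{BP}. The assignment
$$f_1\otimes\dots\otimes f_n\otimes x\longmapsto cr_n(-\otimes M)(f_1,\dots,f_n)(x)$$
factors through $T_1U$ in each variable, by Lemma \ref{Tn}. It is bijective at $(E,\dots,E)$, and hence on $\T^n$ by linearity.

The functor $T_1U(X)$ is the cokernel of a natural map $U(X\vee X)\to U(X)$ \cite[Section 2.4]{HV}. So both sides preserve filtered colimits and reflexive coequalizers in each variable. Every object of $\C$ is obtained from $\T$ by such colimits.
\end{proof}

\begin{exple}\label{nonexact}
Exactness is needed. Let $\C$ be the category of torsion-free nilpotent groups of class $\le2$, with $E=\Z$. The inclusion $F:\C\to Gr$ lies in $\POL_2(\C,Gr)$, so it is a tensor product by Theorem \ref{main}(C) below. Here $T_1U(X)=X^{ab}$ and $M(\{1,2\})=\Z$, so the formula would give $cr_2F(X,\Z)\cong X^{ab}$. For
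$$X=\langle a,b,c\mid c\text{ central},\ [a,b]=c^2\rangle$$
this group has torsion. But $cr_2F(X,\Z)$ is a subgroup of the torsion-free group $X\vee\Z$.
\end{exple}

\section{Equivalence between polynomial functors and $\T$-systems}

We can now state and prove the main result.

\begin{thm}\label{main}
Let $\C$ be a pointed category with finite sums, let $E$ be an object of $\C$, and let $\T$ be the theory generated by $E$, with any presentation. Let $\D$ be a semi-abelian category and let $1\le n\le\infty$.
\medskip

\noindent{\rm(A)} If $\D$ is cocomplete, then $M\mapsto-\otimes M$ is a fully faithful left adjoint of $\bS_n:\Pol_n(\C,\D)\to\Sys_n(\T,\D)$.
\medskip

\noindent{\rm(B)} If $\C=\T$, then $\bS_n$ is an equivalence
$$\Pol_n(\T,\D)\simeq\Sys_n(\T,\D),$$
with inverse $M\mapsto F_M$.
\medskip

\noindent{\rm(C)} Under $(\star)$, the adjunction in {\rm(A)} restricts to an equivalence
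$$\POL_n(\C,\D)\simeq\Sys_n(\T,\D).$$
If $\C$ is also Barr exact, then $\POL_n(\C,\D)$ consists of the functors of degree $\le n$ that preserve filtered colimits and reflexive coequalizers.
\end{thm}

\subsection{Proof of the theorem}
We begin with (B). By Propositions \ref{monadic} and \ref{FM}, the system $\bS_nF_M$ is naturally isomorphic to $M$. Conversely, let $M=\bS_nF$. Proposition \ref{monadic} gives an isomorphism $I\odot M\to F(E^I)$, natural on $\Gamma$. It carries $\omega_*$ to $F(1\vee\omega)$, so it is natural on $\T$ by \eqref{generation}.

For (A), let $F\in\Pol_n(\C,\D)$. Lemma \ref{Tn}, the universal property of $\Lan$, and (B) give natural bijections
$$\operatorname{Hom}(-\otimes M,F)\cong\operatorname{Hom}(\Lan F_M,F)\cong\operatorname{Hom}(F_M,F|_\T)\cong\operatorname{Hom}(M,\bS_nF).$$
The unit is invertible by \eqref{restrict}.

For (C), the left adjoint takes values in $\POL_n(\C,\D)$ by Proposition \ref{good}. Let $F\in\POL_n(\C,\D)$. The counit $-\otimes\bS_nF\to F$ is invertible on $\T$ by (B). It is then invertible on all sums of copies of $E$, which are filtered colimits of finite sums. Finally it is invertible on every object, by means of an $E$-saturated presentation by such sums.

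Suppose that $\C$ is exact. Then $-\otimes M$ preserves reflexive coequalizers by Theorem \ref{topcr}. The presentations just used are reflexive. So the same argument shows that every functor of degree $\le n$ preserving filtered colimits and reflexive coequalizers is a tensor product.\hfill$\Box$

\subsection{The hypotheses on the target}
Cross-effects make sense in any pointed variety, but they can classify all reduced functors only in a semi-abelian one.

\begin{prop}\label{necessary}
Let $\D$ be a pointed variety such that $cr:\Func_*(\Gamma,\D)\to\Func(\Omega,\D)$ reflects isomorphisms. Then $\D$ is semi-abelian.
\end{prop}

\begin{proof}
Let $G(I)$ be the free algebra on symbols $z_S$, $\emptyset\ne S\subset I$. Let a partial map $f$ act by $z_S\mapsto z_{f(S)}$, where $z_\emptyset=0$. The subalgebras of the $G(I)$ generated by the cross-effects $M(S)$ form a subfunctor with the same cross-effects as $G$. By assumption it is all of $G$. Hence, in the free algebra on $z_{12},z_1,z_2$, we can write
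$$z_{12}=\theta(\alpha_1,\dots,\alpha_m,z_1,z_2),\qquad\alpha_j=\alpha_j(z_{12},z_1,z_2)\in M(\{1,2\}).$$
Applying $\kappa_2$ gives $\alpha_j(z_1,z_1,0)=0$. Put $\beta_j(x,y)=\alpha_j(x,y,0)$. Then
$$\beta_j(y,y)=0,\qquad\theta(\beta_1(x,y),\dots,\beta_m(x,y),y,0)=x.$$
By the theorem of Bourn and Janelidze \cite{BJ}, the existence of such terms characterizes the semi-abelian varieties among the pointed ones.
\end{proof}

\begin{rem}
The condition on filtered colimits in $(\star)$ cannot simply be omitted. Let $\D$ consist of groups with an extra operation $w$ of countable arity such that $w(1,1,\dots)=1$. This category is cocomplete and semi-abelian \cite{GR}. The functor $I\mapsto\Z^I$, with trivial $w$, is linear on $\Gamma$.

Take a group containing $\bigoplus_{k\ge1}\Z e_k$ and an element $g$ that does not commute with $e_1$. Put $w(e_1,e_2,\dots)=g$, and let $w$ be trivial on all other sequences. This object receives a cocone from the $\Z^k$, which shows that their colimit in $\D$ is not commutative. So our functor has no linear extension to all pointed sets that preserves filtered colimits.
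\end{rem}

\section{Applications to functors with values in groups}

\begin{cor}
If $\T$ is finitely presented and $n$ is finite, then $\Pol_n(\T,Gr)$ is equivalent to a variety of algebras with $n$ sorts $M_1,\dots,M_n$, defined by finitely many operations and finitely many identities.
\end{cor}

\begin{proof}
Only the groups $M(S)$ with $|S|\le n$ are non-trivial. So, up to bijections, there are finitely many structure maps, naturality conditions and instances of (G1)--(G3) and (H1)--(H4). By Proposition \ref{groups}, each instance is a finite list of identities between elements of the $M(S)$.
\end{proof}

\subsection{Quadratic functors}
A commutator system of degree $\le2$ is a \emph{presquare group} \cite{BP2}. It consists of a group $M_e$ and an abelian group $M_{ee}$, both written additively, an involution $T$ of $M_{ee}$, a homomorphism $P:M_{ee}\to M_e$, and a bilinear map $\{-,-\}:M_e\times M_e\to M_{ee}$. These satisfy
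$$PT=P,\qquad T\{x,y\}=-\{y,x\},\qquad P\{x,y\}=[x,y],\qquad\{Pm,x\}=0.$$
The copies of $M_{ee}$ are central in $I\odot M$.

\begin{cor}\label{quadratic}
For any pointed theory $\T$, quadratic functors $\T\to Gr$ are equivalent to presquare groups with the following extra structure. Each $\omega\in\Sigma$, with variables $1,\dots,r$, gives endomorphisms $\omega_j$ of $M_e$, endomorphisms $\omega'_j$ of $M_{ee}$, and maps $H_{\omega,jk}:M_e\to M_{ee}$ for $j<k$. With $\omega_j''=T\omega_j'T$, they satisfy {\rm(H4)} and
\begin{gather*}
H_{\omega,jk}(x+y)=H_{\omega,jk}(x)+H_{\omega,jk}(y)-\{\omega_jy,\omega_kx\},\\
\omega'_j\{x,y\}=\{\omega_jx,y\},\qquad \omega'_j\eta''_k=\eta''_k\omega'_j\quad(\eta\in\Sigma),\\
\omega_jP=P\omega'_j\omega''_j,\qquad H_{\omega,jk}P=\omega'_j\omega''_k(1+T).
\end{gather*}
\end{cor}

\begin{proof}
The listed maps are the components of $H_\omega$ for $|A|\le1$. Indicating by subscripts the variables at which an element is placed, we have
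$$\omega_*x=\sum_{j<k}(H_{\omega,jk}x)_{jk}+\sum_j(\omega_jx)_j,\qquad\omega_*(m_{*a})=\sum_j(\omega'_jm)_{ja}.$$
Collecting $\omega_*x+\omega_*y$ into normal form gives the additivity of $\omega_j$ and the first relation. Additivity on $M_{ee}$ gives that of $\omega'_j$. The only other non-trivial case of (H1) is the bracket of $x_*$ with $y_a$, which gives the second relation.

Next, $\omega^1\eta^2m=\sum_{j,k}(\omega'_j\eta''_km)_{jk}$, so (H2) is the third relation. Take $\eta=\omega$ and fold. The term $(j,j)$ becomes $P\omega_j'\omega_j''m$. For $j<k$, the terms $(j,k)$ and $(k,j)$ add up to $\omega'_j\omega''_k(m+Tm)$. So (H3) is the last line.
\end{proof}

\subsection{Polynomial endofunctors of the category of groups}
Let $mon$ and $gr$ be the theories of free monoids and free groups of finite rank. The next result is proved in \cite{HPV} for functors with values in $Ab$.

\begin{prop}\label{mongr}
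For finite $n$, restriction $\Pol_n(gr,Gr)\to\Pol_n(mon,Gr)$ is an equivalence.
\end{prop}

\begin{proof}
Let $\sigma$ be the endomorphism $y_1\mapsto y_1$, $y_2\mapsto y_1y_2$ of $E\vee E$. Let $F\in\Pol_n(mon,Gr)$, and let $s=1\vee\sigma$, an endomorphism of $X=E^A\vee E\vee E$. We show by induction on $n$ that $F(s)$ is bijective, the case $n=0$ being trivial.

The functor $cr_nF$ is linear in each variable. So it has abelian values, and in each variable a morphism of $mon$ acts through its matrix of exponents. Thus $s$ acts unipotently on $cr_nF(X,\dots,X)$ in each variable. These $n$ actions commute, so their product is unipotent. It follows that $F(s)$ is unipotent, hence bijective, on the image of $cr_nF(X,\dots,X)$ in $F(X)$. This image is normal, with quotient $T_{n-1}F(X)$. The induction hypothesis and the five lemma prove the claim.

So the operator $\sigma_*$ is invertible. Its inverse commutes with every operator with which $\sigma_*$ commutes, and it is multiplicative. Adjoin it to the set $\Phi$ of Lemma \ref{operators}. In the resulting category $\OO^{op}$, the object $*$ is a monoid for which $(a,b)\mapsto(a,ab)$ is invertible, that is, a group. As in Proposition \ref{FM}, this extends $F$ to $gr$. The extension has degree $\le n$ by Lemma \ref{degree}.

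Finally, inversion is the composite of $\sigma^{-1}$ with morphisms of $\Gamma$. So $gr$ is generated by $mon$ and the inverses of the morphisms $1\vee\sigma$, and restriction is fully faithful.
\end{proof}

The theory $mon$ has one generating operation $\mu$, subject to the unit and associative laws. The unit laws say that
$$\mu_*x=H(x)\,x_1x_2\qquad\text{for }x\in M(A\sqcup *),$$
where $H(x)\in M(A\sqcup\{1,2\})$ and $x_j$ is $x$ with $*$ renamed $j$. Write $H^a$ for $H$ applied at a variable $a$, with new variables $a_1,a_2$, and continue to indicate renamings by subscripts. For $x\in M(A\sqcup\{a,b\})$, the element $\mu^a\mu^bx$ is
\begin{multline*}
\Theta_{ab}(x)=H^aH^b(x)\,(H^bx)_{a_1}(H^bx)_{a_2}\\
\cdot(H^ax)_{b_1}\,x_{a_1b_1}\,x_{a_2b_1}\cdot(H^ax)_{b_2}\,x_{a_1b_2}\,x_{a_2b_2}.
\end{multline*}

\begin{thm}
Let $n$ be finite. Consider the endofunctors of $Gr$ of degree $\le n$ that preserve filtered colimits and reflexive coequalizers. They are equivalent to commutator systems $M$ with $M(I)=1$ for $|I|>n$, equipped with maps
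$$H:M(A\sqcup *)\to M(A\sqcup\{1,2\})$$
that are natural for surjections in $A$ and satisfy the following relations.
\begin{itemize}
\item[(F1)] $H(xy)=H(x)\cdot\cj{x_1}{\big(\cj{x_2}{H(y)}\cdot\{x_2,y_1\}\big)}$.
\item[(F2)] $\mu_*\{x,y\}=[\mu_*x,\mu_*y]$, where $\mu_*y=y$ if $y\in M(V)$ and $*\notin V$.
\item[(F3)] $\Theta_{ab}(x)=\Theta_{ba}(x)$.
\item[(F4)] $H(Px)\,(Px)_1(Px)_2=\nabla_*\Theta_{ab}(x)$, where $\nabla$ sends $a_j$ and $b_j$ to $j$.
\item[(F5)] For $h=H(x)$,
$$H^u(h_{u3})\,h_{13}h_{23}h_{12}=H^v(h_{1v})\,h_{12}h_{13}\,\{x_1,h_{23}\}\,h_{23},$$
where $H^u$ has new variables $1,2$ and $H^v$ has new variables $2,3$.
\end{itemize}
Relations {\rm(F2)--(F5)} are read in the groups $I\odot M$ of Proposition \ref{groups}.
\end{thm}

\begin{proof}
By Theorem \ref{main} and Proposition \ref{mongr}, these functors are equivalent to $mon$-systems of degree $\le n$. We have
$$H(x)x_1x_2\,H(y)y_1y_2=H(x)\cdot\cj{x_1}{\big(\cj{x_2}{H(y)}\cdot\{x_2,y_1\}\big)}\cdot x_1y_1x_2y_2,$$
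so (F1) says that $\mu_*$ is a homomorphism on $M(A\sqcup *)$. Relations (F2), (F3) and (F4) are (H1), (H2) and (H3). The two sides of the associative law send $x$ to
$$H^u(h_{u3})\,h_{13}h_{23}\cdot h_{12}x_1x_2\cdot x_3\qquad\text{and}\qquad H^v(h_{1v})\,h_{12}h_{13}\cdot x_1\cdot h_{23}x_2x_3.$$
Moving $x_1$ past $h_{23}$ and cancelling $x_1x_2x_3$ gives (F5).
\end{proof}

For $n=2$, relations (F2), (F3) and (F5) follow from the others. Relations (F1) and (F4) become
$$H(x+y)=H(x)+H(y)-\{y,x\},\qquad HP=1+T.$$
They determine the bracket and the involution from $H$ and $P$, and we recover the square groups of \cite{BP}.

\begin{thebibliography}{99}

\bibitem{BDFP} H.-J. Baues, W. Dreckmann, V. Franjou and T. Pirashvili, \emph{Foncteurs polynomiaux et foncteurs de Mackey non lin\'eaires}, Bull. Soc. Math. France \textbf{129} (2001), 237--257.

\bibitem{BP} H.-J. Baues and T. Pirashvili, \emph{Quadratic endofunctors of the category of groups}, Adv. Math. \textbf{141} (1999), 167--206.

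\bibitem{BP2} H.-J. Baues and T. Pirashvili, \emph{Quadratic functors and one-connected two stage spaces}, arXiv:math/0402250.

\bibitem{BB} F. Borceux and D. Bourn, \emph{Mal'cev, protomodular, homological and semi-abelian categories}, Math. Appl. 566, Kluwer, 2004.

\bibitem{Bo} D. Bourn, \emph{Moore normalization and Dold--Kan theorem for semi-abelian categories}, Contemp. Math. \textbf{431} (2007), 105--124.

\bibitem{BJ} D. Bourn and G. Janelidze, \emph{Characterization of protomodular varieties of universal algebras}, Theory Appl. Categ. \textbf{11} (2003), 143--147.

\bibitem{Bu} A. Burroni, \emph{Higher-dimensional word problems with applications to equational logic}, Theoret. Comput. Sci. \textbf{115} (1993), 43--62.

\bibitem{EML} S. Eilenberg and S. Mac Lane, \emph{On the groups $H(\Pi,n)$. II}, Ann. of Math. \textbf{60} (1954), 49--139.

\bibitem{Fox} T. Fox, \emph{Coalgebras and Cartesian categories}, Comm. Algebra \textbf{4} (1976), 665--667.

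\bibitem{GHV} L. Geenis, M. Hartl and T. Van der Linden, \emph{Two-step nilpotent varieties as categories of modules over a square ring}, arXiv:2611.09465.

\bibitem{GR} M. Gran and J. Rosick\'y, \emph{Semi-abelian monadic categories}, Theory Appl. Categ. \textbf{13} (2004), 106--113.

\bibitem{HL} M. Hartl and B. Loiseau, \emph{Internal object actions in homological categories}, arXiv:1003.0096.

\bibitem{HPV} M. Hartl, T. Pirashvili and C. Vespa, \emph{Polynomial functors from algebras over a set-operad and non-linear Mackey functors}, Int. Math. Res. Not. (2015), no.~6; arXiv:1209.1607.

\bibitem{HV} M. Hartl and C. Vespa, \emph{Quadratic functors on pointed categories}, Adv. Math. \textbf{226} (2011), 3927--4010. Numbering refers to arXiv:0810.4502.

\bibitem{JMT} G. Janelidze, L. M\'arki and W. Tholen, \emph{Semi-abelian categories}, J. Pure Appl. Algebra \textbf{168} (2002), 367--386.

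\bibitem{LS} S. Lack and R. Street, \emph{Combinatorial categorical equivalences of Dold--Kan type}, arXiv:1402.7151.

\bibitem{L} F. W. Lawvere, \emph{Functorial semantics of algebraic theories}, Ph.D. thesis, Columbia University, 1963.

\bibitem{P} T. Pirashvili, \emph{Dold--Kan type theorem for $\Gamma$-groups}, Math. Ann. \textbf{318} (2000), 277--298.

\bibitem{X} Q. R. Xantcha, \emph{Polynomial functors on pointed categories}, arXiv:1505.03053.

\end{thebibliography}

\end{document}
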